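\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\LL}{\textsf{L}}
\newcommand{\MS}{\textsf{MS}}
\newcommand{\EG}{\textsf{EG}}
\newcommand{\WEG}{\textsf{WEG}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\DX}{\mathfrak D}
\newcommand{\PX}{\mathfrak P}
\newcommand{\RX}{\mathfrak R}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
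\DeclareMathOperator{\length}{length}

\begin{document}

\title{Unstable manifolds, zeta functions and analytic torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Morse--Smale vector field with a Lyapunov one form on a closed manifold. Burghelea and Haller expressed its zeta function, twisted by a flat line bundle, as the analytic torsion of integration over the unstable manifolds. They assumed strong exponential growth or acyclicity, and conjectured that exponential volume growth of the unstable manifolds suffices. We prove this conjecture. More generally, we prove the formula for flat bundles of any rank, whenever the series defining the integration converge, and we allow degenerate closed trajectories. The zeta function converges absolutely as a sum over free homotopy classes and continues meromorphically to the domain of the integration. An example in dimension four shows that the boundary of this domain can be a natural boundary.
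\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

The closed trajectories of a Morse--Smale vector field with a Lyapunov one form can be counted in each homotopy class. The counts form a formal series, the logarithm of the zeta function. Burghelea and Haller \cite{BH05} related this series to spectral geometry. If the volume of the unstable manifolds grows at most exponentially, integration over them maps the de~Rham complex of suitable flat line bundles to a Morse complex. Their main theorem \cite[Theorem~3]{BH05} says that the zeta function converges and equals the analytic torsion of this map.

That theorem needs more than exponential growth. Either the vector field must be joined to a gradient field by a homotopy which also has exponential growth, or some flat line bundle must be acyclic \cite[Theorem~3']{BH05}. They conjectured that neither is necessary \cite[Conjecture~2]{BH05}. Moreover, their method gives convergence only after the closed trajectories have been collected by homology class. For bundles of higher rank, convergence was left open in \cite[section~6.2]{BH06}.

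Theorem~\ref{T:main} below settles these three points. Its growth hypothesis says only that the integration is defined for at least one flat bundle. The proof rests on Theorem~\ref{T:det}, which writes the zeta function as a quotient of finite determinants whose entries are integrals over the unstable manifolds. Theorem~\ref{T:sharp} shows that the resulting domain of continuation cannot be enlarged in general.

The remainder of this section gives the definitions and the statements. Section~\ref{S:exp} deals with the growth condition, and the three theorems are proved in sections~\ref{S:det}--\ref{S:sharp}. References to \cite{BH05} follow the numbering of the preprint of August 2005.

\subsection{Vector fields and closed trajectories}

Let $M$ be a closed connected manifold of dimension $n$. We assume that the zeros of the vector field $X$ are of \emph{Morse type}: in suitable coordinates $X=\sum_{i\le q}x_i\partial_i-\sum_{i>q}x_i\partial_i$, where $q=\ind(x)$. We write $\mathcal X$ for the set of zeros, and $W^-_x$, $W^+_x$ for the unstable and stable manifolds. We fix orientations of the unstable manifolds.

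Property \MS\ means that $W^-_x$ and $W^+_y$ are transversal for all $x,y\in\mathcal X$. Property \LL\ means that there is a \emph{Lyapunov form}, that is, a real closed one form $\omega$ with $\omega(X)<0$ off $\mathcal X$. Both properties are assumed from now on.

The classes of Lyapunov forms make up an open convex cone \cite[Proposition~3]{BH05}. So we can fix a Lyapunov form $\theta=d\vartheta$, where $\vartheta:M\to\R/\Z$ and $0\notin\vartheta(\mathcal X)$. Let $\Gamma$ be the deck group of the universal covering $\tilde M$, with a word length $|\cdot|$. Let $h:\tilde M\to\R$ lift $\vartheta$. Then $h(\gamma y)=h(y)+\theta(\gamma)$, where $\theta(\gamma)$ is the period of $\theta$. For $x\in\mathcal X$ fix a lift $\tilde x$ with $-1<h(\tilde x)<0$.

We identify $[S^1,M]$ with the set of conjugacy classes in $\Gamma$. The closed trajectories in a class $c$ form an isolated compact set, and we let $\PP(c)=\PP^X(c)\in\mathbb Q$ be its Fuller index, see \cite{F67,S02}. If the closed trajectories are non-degenerate, this is the counting function of \cite{BH05},
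$$
\PP(c)=\sum_{\sigma\in c}\epsilon(\sigma)/p(\sigma).
$$
Here $p(\sigma)$ is the multiplicity, and $\epsilon(\sigma)$ is the sign of $\det(1-A)$ for the linearized return map $A$. Only finitely many classes with a given value of $\theta$ contain closed trajectories, see Lemma~\ref{L:length}.

For a representation $\rho:\Gamma\to\GL_r(\C)$ put
$$
L(\PP)(\rho):=\sum_{a\in H_1(M;\Z)/\mathrm{Tor}}\Bigl(\sum_{c\mapsto a}\PP(c)\tr\rho(c)\Bigr),
$$
and let $\PX$ be the set of $\rho$ for which the outer sum converges absolutely. If $\eta$ is a complex closed one form, $\rho e^\eta$ denotes the representation $\gamma\mapsto e^{\eta(\gamma)}\rho(\gamma)$. The representations considered in \cite{BH05} are the characters $e^\eta$.

\subsection{Morse complex and integration}\label{SS:int}

The Novikov ring $\Lambda$ consists of the series $a=\sum_\gamma a_\gamma\gamma$, $a_\gamma\in\C$, which have finitely many terms in each set $\{\theta\ge-k\}$. Let $\Lambda^+$ consist of the series supported in $\{\theta\le-1\}$. Let $\mathbb I(\tilde x,\tilde y)$ be the signed number of trajectories from $\tilde x$ to $\tilde y$ if the indices differ by one, and zero otherwise. For $x,y\in\mathcal X$ and a compactly supported form $\beta\in\Omega^*_c(\tilde M)$ define elements of $\Lambda$ by
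\begin{equation}\label{E:basic}
\delta_{x,y}:=\sum_\gamma\mathbb I(\tilde x,\gamma\tilde y)\,\gamma,
\qquad
I(\beta)(x):=\sum_\gamma\Bigl(\int_{W^-_{\tilde x}}\gamma_*\beta\Bigr)\gamma .
\end{equation}
The matrix $\delta=\delta^X$ is the differential of the Novikov complex $C^*(X;\Lambda)=\Lambda^{\mathcal X}$. With $\beta\cdot\gamma:=\gamma^*\beta$, the map $I=I^X:\Omega^*_c(\tilde M)\to C^*(X;\Lambda)$ is a homomorphism of complexes of right $\C\Gamma$--modules, see section~\ref{S:exp}.

Put $\|a\|_\rho:=\sum|a_\gamma|\,\|\rho(\gamma)\|$. For a matrix over $\Lambda$, add the norms of the entries. This norm is submultiplicative, and $\rho$ extends to a ring homomorphism on the series of finite norm.

\begin{definition}
Let $\DX$ be the set of representations $\rho$ for which all the series \eqref{E:basic} have finite norm $\|\cdot\|_\rho$. Let $\mathring\DX$ be the set of $\rho$ which have a neighborhood $\mathcal U$ in $\Hom(\Gamma,\GL_r(\C))$ such that this remains true with $\sup_{\rho'\in\mathcal U}\|\rho'(\gamma)\|$ in place of $\|\rho(\gamma)\|$.
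\end{definition}

The de~Rham complex of the flat bundle $E_\rho$ is $\Omega_c^*(\tilde M)\otimes_{\C\Gamma}\C^r$, where $\beta\otimes e$ corresponds to the equivariant form $\sum_\gamma\gamma_*\beta\,\rho(\gamma)e$. Hence for $\rho\in\DX$ we can apply $\rho$ to \eqref{E:basic}. We obtain a finite dimensional complex $C^*_\rho(X)$ and a homomorphism of complexes
$$
\Int_\rho:\Omega^*(M;E_\rho)\to C^*_\rho(X).
$$
Let $\Sigma\subseteq\DX$ be the set where $\Int_\rho$ is not a quasi isomorphism.

Finally, let $\RX$ be the set of $\rho$ such that $\sum_\gamma\|\rho(\gamma)\|\Vol(W^-_{\tilde x}\cap\gamma K)<\infty$ for all $x$ and all compact $K\subseteq\tilde M$. For such $\rho$ the value $\Int_\rho(\alpha)(x)$ is the absolutely convergent integral of $\alpha$ over $W^-_{\tilde x}$. For $\rho=e^\eta$ we recover the set $\RX$ and the map $\Int_\eta$ of \cite{BH05}.

\subsection{Exponential growth}

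Property \EG\ of \cite{BH05} asks that the volume of the intrinsic balls around $x$ in $W^-_x$ grow at most exponentially with the radius. We only need this for the unstable manifolds regarded as currents.

\begin{definition}[Weak exponential growth, \WEG]
The vector field $X$ satisfies \WEG\ if there is a constant $C$ such that $\int_{W^-_{\tilde x}}\gamma_*\beta=O(e^{C|\gamma|})$ for every $x\in\mathcal X$ and every $\beta\in\Omega_c^*(\tilde M)$.
\end{definition}

\begin{proposition}\label{P:growth}
We have $\RX\subseteq\DX$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ satisfies \WEG;
\item[(ii)] $\DX$ is non-empty;
\item[(iii)] for every $\rho$ and every Lyapunov form $\omega$, we have $\rho e^{t\omega}\in\mathring\DX$ for all large $t$.
\end{enumerate}
In particular, \EG\ implies \WEG.
\end{proposition}

\subsection{Torsion}\label{SS:tor}

Let $g$ be a Riemannian metric on $M$. Let $b$ be either a fiberwise non-degenerate symmetric bilinear form on $E_\rho$, or a Hermitian metric. The latter always exists. These data define a transpose of the differential, and hence Laplacians $\Delta_q$ on $\Omega^q(M;E_\rho)$. Their generalized kernels form a finite dimensional complex which computes $H^*(M;E_\rho)$. So $g$ and $b$ induce a bilinear, respectively Hermitian, form $b_0$ on the line $\det H^*(M;E_\rho)$. Following \cite{BZ92,BH07,SZ08} put
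$$
b^{\mathrm{an}}:=b_0\cdot\prod_q(\det{}'\Delta_q)^{(-1)^qq},
$$
where $\det'$ is the zeta regularized product of the non-zero eigenvalues. For $\rho\in\DX\setminus\Sigma$, the values of $b$ at the zeros define a form on $\det C^*_\rho(X)$. Using $\Int_\rho$ we transport it to a form $b^X$ on $\det H^*(M;E_\rho)$.

Let $\varpi:=\tr(b^{-1}\nabla b)$, a closed one form. Let $\psi$ be the Mathai--Quillen current of $g$, normalized as in \cite{BZ92}. If $\mathrm e(g)$ denotes the Euler form, then for every function $\varphi$
\begin{equation}\label{E:MQ}
\int_Md\varphi\wedge(-X)^*\psi=\sum_{x\in\mathcal X}(-1)^{\ind(x)}\varphi(x)-\int_M\varphi\,\mathrm e(g).
\end{equation}
The (squared) \emph{torsion of the integration} is
$$
T(\rho,g,b):=\frac{b^{\mathrm{an}}}{b^X}\,e^{R(X)},
\qquad R(X):=\int_M\varpi\wedge(-X)^*\psi .
$$
For the trivial line bundle with connection $d+\eta$ and its standard bilinear form, this is $(T\Int_\eta)^2$ from \cite[section~1.7]{BH05}, up to sign conventions. The exponents printed there are opposite to ours. The following example shows which convention matches the zeta function.

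\begin{example}
Let $M=\R/\Z$, $X=\partial_s$ and $\eta=z\,ds$ with $\Re z<0$. Then $\det\Delta_1=4\sinh^2(z/2)$ and $R(X)=-z$. Thus $T=(1-e^z)^{-2}=\exp\bigl(2\sum_{k\geq1} e^{kz}/k\bigr)$.
\end{example}

\begin{theorem}\label{T:main}
Suppose $X$ satisfies \LL, \MS\ and \WEG.
\begin{enumerate}
\item[(a)] For every representation $\rho$, every Lyapunov form $\omega$ and all large $t$,
$$
\sum_{c\in[S^1,M]}|\PP(c)\tr\rho(c)|\,e^{t\omega(c)}<\infty.
$$
\item[(b)] There is a unique function $\zeta:\DX\setminus\Sigma\to\C\setminus0$ with the following properties. It equals $\exp L(\PP)$ on $(\DX\setminus\Sigma)\cap\PX$. For every $\rho\in\DX$, the function $z\mapsto\zeta(\rho e^{z\theta})$ is defined off a discrete subset of the half plane $\Re z>0$ and is meromorphic in this half plane. If $\rho\notin\Sigma$, it tends to $\zeta(\rho)$ as $z\to0$.

Moreover, $\zeta$ is meromorphic on $\mathring\DX$, and holomorphic on the open dense subset $\mathring\DX\setminus\Sigma$.
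\item[(c)] For all $\rho\in\DX\setminus\Sigma$ and all $g$ and $b$,
$$
T(\rho,g,b)=\begin{cases}\zeta(\rho)^2&\text{if $b$ is bilinear,}\\ |\zeta(\rho)|^2&\text{if $b$ is Hermitian.}\end{cases}
$$
\end{enumerate}
\end{theorem}

\begin{remark}
If $\eta$ is an interior point of the set $\RX$ of \cite{BH05}, then $e^\eta\in\mathring\DX$, by Proposition~\ref{P:growth} and the convexity of the exponential function. So the case $\rho=e^\eta$ of Theorem~\ref{T:main} contains Theorems~3 and 3' of \cite{BH05}, and proves Conjecture~2 there. The density conjecture for \EG, Conjecture~1 there, is not addressed here.
\end{remark}

\begin{remark}
Line bundles only see homology classes. If $\Gamma$ is conjugacy separable, the torsions in all ranks determine the whole function $\PP$. Indeed, $|\zeta(\rho e^{z\theta})|$ for large $\Re z$ determines each of the finite sums $\sum_{\theta(c)=-k}\PP(c)\tr\rho(c)$. Finitely many conjugacy classes remain distinct in some finite quotient of $\Gamma$, and the characters of this quotient span its class functions.
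\end{remark}

\subsection{A determinant formula}

For a square matrix $A$ over $\Lambda$, let $\Tr A$ be the function on $[S^1,M]$ obtained by adding the coefficients of $\sum_iA_{ii}$ over each conjugacy class. The next result has no growth hypothesis.

\begin{theorem}\label{T:det}
Suppose $X$ satisfies \LL\ and \MS. There are square matrices $B_0,\dots,B_n$ over $\Lambda^+$, whose entries are finite $\C\Gamma$--linear combinations of $1$ and of series $I(\beta)(x)$, such that
\begin{equation}\label{E:trace}
\PP=\sum_{q=0}^n(-1)^q\sum_{k\ge1}\frac1k\Tr B_q^k .
\end{equation}
\end{theorem}

The function $\zeta$ of Theorem~\ref{T:main} will satisfy
\begin{equation}\label{E:det}
\zeta(\rho)=\prod_{q=0}^n\det\bigl(1-\rho(B_q)\bigr)^{(-1)^{q+1}}
\end{equation}
whenever these determinants are non-zero. This is analogous to the kneading identities of Milnor--Thurston \cite{MT88} and Baillif \cite{Ba04}, with the unstable manifolds in the role of the orbits of the turning points.

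\subsection{A natural boundary}

The analytic torsion is defined for every representation. One might therefore hope that $\zeta$ continues to all representations, or at least a little beyond $\mathring\DX$. This is false.

\begin{theorem}\label{T:sharp}
There is a vector field satisfying \LL, \MS\ and \EG\ on a closed $4$--manifold with $\Gamma=\Z$, with the following properties. Identify a representation of rank one with its value $t$ on a suitable generator. Then in rank one $\RX=\DX=\mathring\DX=\{0<|t|<1\}$, and $\zeta$ has no meromorphic continuation across any point of the circle $|t|=1$.
\end{theorem}

The same construction shows that $\mathring\DX$ can be strictly larger than $\RX$, see Remark~\ref{R:horseshoe}. So Theorem~\ref{T:main} enlarges the domain of continuation of \cite{BH05} even in rank one.

\subsection{Relation with earlier work}

The identity between torsion and zeta function at the level of formal series is due to Hutchings--Lee \cite{HL99} and Pajitnov. Its non-commutative form is due to Pajitnov \cite{P00} and Sch\"utz \cite{S02}, and we use the theorem of Sch\"utz. On the analytic side we use the theorems of Bismut--Zhang \cite{BZ92} and Su--Zhang \cite{SZ08} for gradients of Morse functions.

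The comparison of $X$ with a gradient field by a continuation map is the strategy of \cite{BH05}, where the extra hypothesis serves to make this map converge. The new step here is to replace the continuation map, within its chain homotopy class, by a map built from finitely many series $I(\beta)$.

The informal report \cite{B10} states rank one versions of Theorem~\ref{T:main}(a) and (c) under \EG. It gives no proofs, and refers to \cite{BH05} and to an earlier draft of it. In the 2005 version of \cite{BH05}, the first statement is explicitly left unproved and the second is a conjecture.

\section{Exponential growth}\label{S:exp}

We use \cite[Theorem~4]{BH05} in the following form. For a vector field satisfying \LL\ and \MS, the manifold $W^-_{\tilde x}$ is the interior of a manifold with corners $\hat W^-_{\tilde x}$. The inclusion into $\tilde M$ extends smoothly to $\hat W^-_{\tilde x}$. The added points are broken trajectories issuing from $\tilde x$, and they map to unstable manifolds of smaller index. The primitive of any Lyapunov form pulls back to a proper function on $\hat W^-_{\tilde x}$, which is bounded above.

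Consequently the series \eqref{E:basic} lie in $\Lambda$. Stokes' theorem gives
\begin{equation}\label{E:stokes}
\int_{W^-_{\tilde x}}d\beta=\sum_{y,\gamma}\mathbb I(\tilde x,\gamma\tilde y)\int_{W^-_{\gamma\tilde y}}\beta,
\end{equation}
which says that $I\circ d=\delta\circ I$.

The next two lemmas are variants of \cite[Lemma~3]{BH01} and \cite[section~4.2]{BH05}.

\begin{lemma}\label{L:length}
For every Lyapunov form $\omega$ there is a constant $C$ such that each segment $\sigma$ of a trajectory has length at most $C-C\int_\sigma\omega$.
\end{lemma}

\begin{proof}
Take disjoint coordinate balls of radius $2\epsilon$ around the zeros, and a metric which is Euclidean on them. A passage through a ball of radius $\epsilon$ has length at most $2\epsilon$. Since $|x|^2$ is convex along the linear flow, a trajectory crosses a shell $\epsilon\le|x|\le2\epsilon$ between any two passages. Hence $\length(\sigma)\le2\epsilon+3\ell$, where $\ell$ is the length of the part outside the balls of radius $\epsilon$. There $|X|$ is bounded by a multiple of $-\omega(X)$, and $\omega(X)\le0$ everywhere.
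\end{proof}

\begin{lemma}\label{L:S}
There is a degree preserving $\C\Gamma$--linear map $S:(\C\Gamma)^{\mathcal X}\to\Omega^*_c(\tilde M)$ such that $IS=1-N$, where $N$ has entries in $\Lambda^+$. Given $\rho\in\RX$, one can arrange that $\|N\|_\rho<1$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off function with $\chi(0)=1$. For $y$ of index $q$, send the basis element $y$ to the form
$$
\beta_y=\varphi(x_1,\dots,x_q)\,\chi\bigl(|(x_{q+1},\dots,x_n)|^2/\epsilon^2\bigr)\,dx_1\wedge\dots\wedge dx_q
$$
in the coordinates at $\tilde y$. Here $\varphi$ is compactly supported in a small open disc $D_y\subseteq W^-_{\tilde y}$, and $\int_{D_y}\beta_y=1$.

Let $x$ have index $q$. The image of $\hat W^-_{\tilde x}\setminus D_x$ is closed in $\tilde M$ and misses every $\gamma D_y$. So each coefficient of $N$ vanishes once $\epsilon$ is small. By properness, only finitely many $\gamma$ with $\theta(\gamma)\ge0$ can occur in $N$, independently of $\epsilon$. This proves the first assertion. The forms $\beta_y$ are bounded uniformly in $\epsilon$, so the second assertion follows by dominated convergence.
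\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:growth}]
Lemma~\ref{L:S} gives the identity
\begin{equation}\label{E:delta}
\delta=(I\circ d\circ S)(1+N+N^2+\cdots)
\end{equation}
over $\Lambda$. If $\rho\in\RX$, then $\|I(\beta)\|_\rho<\infty$ for all $\beta$. Choosing $\|N\|_\rho<1$ we get $\|\delta\|_\rho<\infty$. Hence $\RX\subseteq\DX$.

Clearly (iii) implies (ii). Since $\|\rho(\gamma)\|^{-1}\le\|\rho(\gamma^{-1})\|\le e^{C|\gamma|}$ for some $C$, (ii) implies (i).

Assume (i). By Lemma~\ref{L:length}, each series in \eqref{E:basic} is supported in a set $\{|\gamma|\le C_0-C_1\omega(\gamma)\}$, where $C_1$ does not depend on the series. The number of elements of length $k$, and their norms under all representations near $\rho$, grow at most exponentially in $k$. So the series $I(\beta)(x)$ satisfy the condition defining $\mathring\DX$ at $\rho e^{t\omega}$, for all $t$ beyond a bound independent of $\beta$.

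Apply this to the representations $e^{t\theta}$. Since $N$ has entries in $\Lambda^+$, its norm tends to zero as $t\to\infty$. By \eqref{E:delta}, the coefficients of $\delta$ are $O(e^{-t\theta(\gamma)})$ for some $t$, and so they grow at most exponentially in $|\gamma|$. The previous paragraph now applies to $\delta$ as well, which proves (iii).

Finally, \EG\ implies $\RX\ne\emptyset$ by \cite[Proposition~12]{BH05}.
\end{proof}

\section{Proof of Theorem~\ref{T:det}}\label{S:det}

We first construct a gradient field $Y$ which agrees with $X$ away from one level of $\vartheta$. The continuation map between their complexes has an explicit leading term, and the theorem of Sch\"utz computes its torsion. In section~\ref{SS:J} we replace this map by a matrix of integrals.

\subsection{Torsion and the theorem of Sch\"utz}

A finite acyclic complex of based free modules has a torsion $\tau$ in $K_1$ modulo $[-1]$. We normalize it so that a complex consisting of a single isomorphism $A:C^q\to C^{q+1}$ has torsion $(-1)^{q+1}[A]$. Over a field we pass to determinants and write $\tau$ multiplicatively. The following lemma is standard, compare \cite{T01}.

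\begin{lemma}\label{L:chain}
Let $(C^*,D)$ be a finite based complex, and let $C^q=P^q\oplus Q^q$ come from a partition of the basis. If all the components $A_q:P^q\to Q^{q+1}$ of $D$ are invertible, then $C^*$ is acyclic and $\tau(C^*)=\sum_q(-1)^{q+1}[A_q]$.
\end{lemma}

\begin{proof}
We have $C^q=P^q\oplus DP^{q-1}$, so $C^*$ is the sum of the complexes $P^q\to DP^q$. The change of basis in degree $q$ is block triangular, with diagonal blocks $1$ and $A_{q-1}$.
\end{proof}

Let $G$ be a group, $\xi:G\to\R$ a homomorphism, and $\Lambda_\xi$ the Novikov ring, defined like $\Lambda$. The rule $\dot\gamma:=\xi(\gamma)\gamma$ defines a derivation of $\Lambda_\xi$. For an invertible matrix $A$ and a conjugacy class $c$ with $\xi(c)<0$ put
$$
\Log(A)(c):=\xi(c)^{-1}\Tr(A^{-1}\dot A)(c),
$$
and put $\Log(A)(c):=0$ if $\xi(c)\ge0$. This is a homomorphism on $K_1(\Lambda_\xi)$ which vanishes on $\pm G$. If the entries of $B$ are supported in $\{\xi<0\}$, then
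\begin{equation}\label{E:log}
\Log(1-B)=-\sum_{k\ge1}\tfrac1k\Tr B^k .
\end{equation}

\begin{theorem}[Sch\"utz]\label{T:S}
Let $Z$ be the negative gradient of a closed Morse one form of class $\xi$ on a closed connected manifold $M'$, and suppose $Z$ satisfies \MS. If the Novikov complex $C^*(Z;\Lambda_\xi)$ is acyclic, then so is the complex $C^*(M';\Lambda_\xi)$ of a smooth triangulation, and
$$
\Log\tau\bigl(C^*(M';\Lambda_\xi)\bigr)-\Log\tau\bigl(C^*(Z;\Lambda_\xi)\bigr)=\PP^Z .
$$
\end{theorem}

This is the acyclic case of \cite[Theorem~1.1]{S02}, composed with the homomorphism $l$ of \cite[section~4]{S02}. In the notation used there, $\Log$ is $l\circ\mathfrak{DT}$ and $\PP^Z$ is the eta function. The overall sign depends on the convention for $\tau$. For ours it is as stated, as the circle shows.

\subsection{An auxiliary gradient field}\label{SS:Y}

Cutting along a level set is a familiar device in circle valued Morse theory, see \cite{HL99,FR99}. Let $V:=\vartheta^{-1}(0)$. It may be empty, in which case we take $Y=X$. For small $\epsilon$ the trajectories identify $U:=\vartheta^{-1}([-3\epsilon,3\epsilon])$ with $V\times[-3,3]$, in such a way that $\vartheta=\epsilon s$ and $X$ is a negative multiple of $\partial_s$.

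On $V$ choose a Morse function $f_V$, and a vector field $Y_V$ with Morse type zeros which satisfies \MS\ and has $df_V$ as a Lyapunov form. Choose a function $a(s)$ which is positive for $|s|<1$, negative for $|s|>1$, and equal to $1-|s|$ near $s=\pm1$. Let $Y$ be a vector field on $M$ such that
$$
Y=X\ \text{off $U$},\qquad Y=Y_V+a(s)\partial_s\ \text{for $|s|\le2$},\qquad ds(Y)<0\ \text{for $2\le|s|\le3$}.
$$
Its set of zeros $\mathcal Y$ consists of $\mathcal X$ and the points $v^\pm=(v,\pm1)$, where $Y_V(v)=0$. All are of Morse type, and $\ind(v^+)=\ind(v)$, $\ind(v^-)=\ind(v)+1$.

Transversality already holds along the connecting trajectories which stay outside $U$ or inside $\{|s|\le1\}$. All the others cross one of the two slabs $2<|s|<3$. A generic perturbation in the upper slab, followed by one in the lower slab, makes $Y$ satisfy \MS.

Extend the $(0,1)$--valued branch of $\vartheta$ from $M\setminus U$ to a function $f_0$ on $M$ which depends only on $s$ in $U$, with $f_0'<0$ for $|s|<1$ and $f_0'>0$ for $|s|>1$. Let $\chi(s)$ be supported in $(-2,2)$ and equal to $1$ near $[-1,1]$. For small $\epsilon'>0$ the function $f:=f_0+\epsilon'\chi f_V$ satisfies $df(Y)<0$ off $\mathcal Y$. By \cite[Propositions~2 and 3]{BH05}, $Y$ is the negative gradient of a Morse function, and every cohomology class contains a Lyapunov form for $Y$. The unstable manifolds of $Y$ are relatively compact in $\tilde M$. Hence $\delta^Y$ and $I^Y$ are defined over $\C\Gamma$.

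We keep the lifts $\tilde x$. We choose lifts $\tilde v^\pm$ with $h(\tilde v^\pm)=\pm\epsilon$ which are joined by a lift of the arc $\{v\}\times[-1,1]$.

\begin{lemma}\label{L:J0}
There is a homomorphism $J_0:C^*(Y;\C\Gamma)\to\Omega^*_c(\tilde M)$ of complexes of $\C\Gamma$--modules with $I^YJ_0=1$.
\end{lemma}

\begin{proof}
Filter both complexes by the sublevel sets of a Morse function for $Y$. The compactly supported cohomology of a pair of consecutive sublevel sets in $\tilde M$ has one summand $\C$ for each lifted handle, detected by integration over its core. By the five lemma, $I^Y$ is a quasi isomorphism. It is onto, because the proof of Lemma~\ref{L:S}, with $df$ in place of $\theta$, gives $N=0$. So its kernel is acyclic.

Define $J_0$ by descending induction on the degree. Given a basis element $e$, choose $\beta$ with $I^Y\beta=e$. The form $d\beta-J_0\delta^Ye$ is a cocycle in $\ker I^Y$, so it equals $d\beta'$ with $\beta'\in\ker I^Y$. Put $J_0e:=\beta-\beta'$.
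\end{proof}

\subsection{The continuation map}

Let $\phi$ be the time one map of a small vector field on $M$, lifted to $\tilde M$ by its flow. By Sard's theorem we can choose $\phi$ arbitrarily $C^1$--close to the identity, so that each $\phi(W^-_x)$ is transversal to all the stable manifolds $W^{+,Y}_y$ of $Y$.

On $M':=M\times\R/2\Z$ consider a vector field $Z=X_\lambda+\nu(\lambda)\partial_\lambda$ which is invariant under $\lambda\mapsto-\lambda$. We take $\nu>0$ on $(0,1)$, with $\nu=\lambda$ near $0$ and $\nu=1-\lambda$ near $1$. For $\lambda\in[0,\frac13]$ let $X_\lambda$ be a constant multiple of $X$, equal to $X$ near $\lambda=0$. For $\lambda\in[\frac23,1]$ let it be a constant multiple of $Y$, equal to $Y$ near $\lambda=1$. In between, choose it so that the trajectories of $Z$ induce $\phi:M\times\{\frac13\}\to M\times\{\frac23\}$ through the given isotopy.

The zeros of $Z$ are the points $(x,0)$, of index $\ind(x)+1$, and the points $(y,1)$, of index $\ind(y)$. The trajectories from $(x,0)$ to $(y,1)$ in $M\times[0,1]$ correspond to the points of $\phi(W^-_x)\cap W^{+,Y}_y$. It follows that $Z$ satisfies \MS.

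The class of $\theta$ on $M'$ contains a Lyapunov form for $Z$. To see this, take a representative which is pulled back from a Lyapunov form for $X$ near $\lambda=0$, and from one for $Y$ near $\lambda=1$. Then add a large multiple of $d\cos\pi\lambda$.

Let $w$ be the deck transformation $\lambda\mapsto\lambda-2$. By openness, $Z$ has a Lyapunov class $\xi$ with $\xi|_\Gamma=\theta$ and $\xi(w)<0$. By \cite[Proposition~2]{BH05}, $Z$ is the negative gradient of a Morse form in this class.

Near $\lambda=0$ the unstable manifold of $(x,0)$ is the product of an interval with $W^-_x$, and we orient it accordingly. The reflection in $\lambda$ reverses this orientation. Hence
\begin{equation}\label{E:dZ}
\delta^Z=\begin{pmatrix}\delta^Y&0\\(1-w)u&-\delta^X\end{pmatrix},
\qquad
u_{x,y}=\sum_\gamma\#\bigl(\phi(W^-_{\tilde x})\cap W^{+,Y}_{\gamma\tilde y}\bigr)\gamma\in\Lambda,
\end{equation}
where $\ind(x)=\ind(y)$ and the points are counted with signs. In particular, $u:C^*(Y;\Lambda)\to C^*(X;\Lambda)$ is a homomorphism of complexes.

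Choose a function $\kappa(\lambda)$, supported in $(0,2)$, which rises from $0$ to $1$ inside the product region near $\lambda=0$ and then equals $1$ until beyond $\lambda=1$. Put
$$
H(\beta)(x):=\sum_\gamma\Bigl(\int_{W^-_{(\tilde x,0)}}\kappa\,\gamma_*\beta\Bigr)\gamma\in\Lambda .
$$
Apply \eqref{E:stokes} for $Z$ to the forms $\kappa\,\gamma_*\beta$. The term containing $d\kappa$ contributes $I^X(\beta)$, and we get
\begin{equation}\label{E:homotopy}
I^X=uI^Y-\delta^XH-Hd .
\end{equation}
This is a formal version of the homotopy in \cite[section~5.3]{BH05}. We have no bound on the coefficients of $u$ or $H$.

The complex $\Cone(u)$ is $C^q(Y;\Lambda)\oplus C^{q-1}(X;\Lambda)$ in degree $q$. Its differential is \eqref{E:dZ} without the factor $1-w$. Let $P^q$ be spanned by the generators of $C^q(Y;\Lambda)$ of the types $x\in\mathcal X$ and $v^+$. Let $Q^q$ be spanned by the generators of type $v^-$ and by $C^{q-1}(X;\Lambda)$. The component $P^q\to Q^{q+1}$ of the differential is the square matrix
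\begin{equation}\label{E:A}
A_q(u)=\begin{pmatrix}u_{x,x'}&u_{x,v'^+}\\ \delta^Y_{v^-,x'}&\delta^Y_{v^-,v'^+}\end{pmatrix},
\end{equation}
where $x,x',v,v'$ all have index $q$.

\begin{lemma}\label{L:lead}
If $\phi$ is close enough to the identity, then $A_q(u)$ is congruent modulo $\Lambda^+$ to a triangular matrix $A_q^0$ over $\Z[\ker\theta]$ with diagonal entries $\pm1$.
\end{lemma}

\begin{proof}
We examine the coefficients of the elements $\gamma$ with $\theta(\gamma)\ge0$. The hypersurfaces $h=k\pm\epsilon$, $k\in\Z$, are invariant under $Y$. So a trajectory of $Y$ from $\tilde v^-$ stays in $\{|h|\le\epsilon\}$ or in $\{-1+\epsilon\le h\le-\epsilon\}$. In the first region $Y$ is a product, and the only trajectory to a zero $\gamma\tilde v'^+$ of index $q$ is the arc ending at $\tilde v^+$. In the second region, the zeros $\gamma\tilde x'$ have $\theta(\gamma)=0$ and the zeros $\gamma\tilde v'^+$ have $\theta(\gamma)=-1$. This settles the second row of \eqref{E:A}.

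On $W^-_{\tilde x}$ we have $h\le h(\tilde x)<-3\epsilon$. The stable manifolds of $\gamma\tilde v'^+$ with $\theta(\gamma)\ge0$, and of $\gamma\tilde x'$ with $\theta(\gamma)\ge1$, lie in $\{h\ge-\epsilon\}$. So they do not contribute to the first row.

It remains to consider $\gamma\tilde x'$ with $\theta(\gamma)=0$. By properness only finitely many such $\gamma$ matter. A common point of the closures of $W^-_{\tilde x}$ and $W^{+,Y}_{\gamma\tilde x'}$ lies in the region $h(\tilde x')\le h\le h(\tilde x)$, where $X=Y$. It therefore lies on a broken trajectory of $X$ from $\tilde x$ to $\gamma\tilde x'$. The indices are equal, so by \MS\ this trajectory is constant. Thus the closures are disjoint, unless $x'=x$ and $\gamma=1$. In that case they meet only at $\tilde x$, and transversally. Both situations persist when $W^-_{\tilde x}$ is moved by a diffeomorphism $C^1$--close to the identity.
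\end{proof}

Fix such a $\phi$. The matrices $A_q(u)$ are then invertible over $\Lambda$, so $\Cone(u)$ is acyclic by Lemma~\ref{L:chain}.

\begin{proposition}\label{P:formal}
$\Log\tau(\Cone(u))=\PP^X$.
\end{proposition}

\begin{proof}
The element $1-w$ is a central unit of $\Lambda_\xi$. Multiplying the summand $C^{*-1}(X)$ by it identifies $\Cone(u)\otimes_\Lambda\Lambda_\xi$ with $C^*(Z;\Lambda_\xi)$. So the latter complex is acyclic, and the two torsions differ by a multiple of $[1-w]$. By the product formula, the torsion of $M'=M\times S^1$ is also a multiple of $[1-w]$, up to group elements. The function $\Log(1-w)$ is supported on the positive powers of $w$. On the conjugacy classes of $\Gamma$, Theorem~\ref{T:S} therefore gives $-\Log\tau(\Cone(u))=\PP^Z$.

All closed trajectories of $Z$ lie in $M\times\{0\}$, near which $Z=X+\lambda\partial_\lambda$. Their return maps have one more eigenvalue than those of $X$, and it is larger than $1$. The same holds after a perturbation of $X$ which makes them non-degenerate. Hence $\PP^Z=-\PP^X$.
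\end{proof}

\subsection{Replacing the continuation map by integrals}\label{SS:J}

\begin{proposition}\label{P:J}
There is a homomorphism $J:C^*(Y;\C\Gamma)\to\Omega_c^*(\tilde M)$ of complexes of $\C\Gamma$--modules with the following properties. The map $I^YJ$ is chain homotopic to the identity over $\C\Gamma$. The matrix $u':=I^XJ$ is chain homotopic to $u$ over $\Lambda$, and congruent to $u$ modulo $\Lambda^+$.
\end{proposition}

\begin{proof}
Take $S$ and $N$ from Lemma~\ref{L:S}, and $J_0$ from Lemma~\ref{L:J0}. For a matrix $H':(\C\Gamma)^{\mathcal Y}\to(\C\Gamma)^{\mathcal X}$ of degree $-1$ put
$$
J:=J_0+dSH'+SH'\delta^Y .
$$
Then $I^YJ$ is homotopic to $I^YJ_0=1$. By \eqref{E:homotopy},
$$
I^XJ=u+\delta^XH''+H''\delta^Y,\qquad H'':=(1-N)H'-HJ_0 .
$$
Let $H'$ consist of the finitely many terms of $(1-N)^{-1}HJ_0$ with $\theta(\gamma)\ge-k$. For large $k$, the entries of $\delta^XH''+H''\delta^Y$ lie in $\Lambda^+$.
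\end{proof}

We can now finish the proof of Theorem~\ref{T:det}. Define $B_q$ by
$$
1-B_q:=(A_q^0)^{-1}A_q(u').
$$
By Lemma~\ref{L:lead} and Proposition~\ref{P:J}, the entries of $B_q$ lie in $\Lambda^+$. They have the required form, because the entries of $u'$ are series $I(\beta)(x)$, while $\delta^Y$ and $(A^0_q)^{-1}$ are matrices over $\C\Gamma$. The homotopy gives a unipotent triangular isomorphism between $\Cone(u)$ and $\Cone(u')$. By Lemma~\ref{L:chain},
\begin{equation}\label{E:tau}
\tau(\Cone(u))=\tau(\Cone(u'))=\sum_q(-1)^{q+1}[1-B_q].
\end{equation}
Now \eqref{E:trace} follows from Proposition~\ref{P:formal} and \eqref{E:log}.

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

\subsection{Convergence}\label{SS:conv}

Let $\rho\in\DX$ have rank $r$, and write $\rho_z:=\rho e^{z\theta}$ for $\Re z\ge0$. The function $\theta$ is bounded above on the support of each $a\in\Lambda$. So $\rho_z\in\DX$. Moreover, if $\|a\|_\rho<\infty$, then $z\mapsto\rho_z(a)$ is continuous for $\Re z\ge0$ and holomorphic for $\Re z>0$.

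Theorem~\ref{T:det} gives $\|B_q\|_{\rho_z}\le e^{-\Re z}\|B_q\|_\rho<\infty$. For large $\Re z$ these norms are less than $1$, and \eqref{E:trace} yields
\begin{equation}\label{E:abs}
\sum_c|\PP(c)\tr\rho_z(c)|\le r\sum_q\sum_{k\ge1}\tfrac1k\|B_q\|_{\rho_z}^k<\infty .
\end{equation}
The same estimate allows us to rearrange the sum. We obtain
\begin{equation}\label{E:exp}
\exp L(\PP)(\rho_z)=\prod_q\det\bigl(1-\rho_z(B_q)\bigr)^{(-1)^{q+1}}\qquad\text{for large $\Re z$.}
\end{equation}

By Proposition~\ref{P:growth} we have $e^{t\theta}\in\DX$ for large $t$. So \eqref{E:abs} gives $t_1$ with $\sum_c|\PP(c)|e^{t_1\theta(c)}<\infty$. Now let $\rho$ be any representation and $\omega$ any Lyapunov form. If $\PP(c)\ne0$, then $c$ contains a closed trajectory. By Lemma~\ref{L:length} it is represented by an element $\gamma$ with $|\gamma|\le C-C\omega(c)$. Since $|\tr\rho(\gamma)|e^{-t_1\theta(\gamma)}$ grows at most exponentially in $|\gamma|$, it is $O(e^{-t\omega(c)})$ on these classes for all large $t$. This proves (a).

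\subsection{Meromorphic continuation}

For $\rho\in\DX$, apply $\rho$ to $\Cone(u')$. We get a finite dimensional based complex $\mathcal C_\rho$, the cone of
$$
\rho(u')=\Int^X_\rho\circ J_\rho:C^*_\rho(Y)\to C^*_\rho(X),\qquad J_\rho:=J\otimes1 .
$$
The map $\Int^Y_\rho$ is a quasi isomorphism, since $Y$ is a gradient field. By Proposition~\ref{P:J}, $J_\rho$ induces its inverse in cohomology. Hence $\mathcal C_\rho$ is acyclic if and only if $\rho\notin\Sigma$.

Fix an ordering of the bases. The torsion is then a regular, nowhere vanishing function on the open set of acyclic differentials. If all the numbers $\det(1-\rho(B_q))$ are non-zero, Lemma~\ref{L:chain} shows that $\rho\notin\Sigma$. It also shows that $\tau(\mathcal C_\rho)$ is the right side of \eqref{E:det}, up to a sign depending only on $r$. With this sign we define
$$
\zeta(\rho):=\pm\tau(\mathcal C_\rho),\qquad\rho\in\DX\setminus\Sigma .
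$$

For $\rho\in\DX$, the functions $\det(1-\rho_z(B_q))$ are holomorphic in $\Re z>0$ and tend to $1$ as $\Re z\to\infty$. So their zeros are discrete, and $\zeta(\rho_z)$ is meromorphic. If $\rho\notin\Sigma$, then $\zeta(\rho_z)$ is continuous at $z=0$, because the differential of $\mathcal C_{\rho_z}$ is.

If in addition $\rho\in\PX$, then $\exp L(\PP)(\rho_z)$ is also holomorphic in $\Re z>0$ and continuous at $0$. By \eqref{E:exp} the two functions agree, and so $\zeta(\rho)=\exp L(\PP)(\rho)$. These properties determine $\zeta$, since $\rho_z\in\PX$ for large $\Re z$.

On $\mathring\DX$ the differential of $\mathcal C_\rho$ and the determinants in \eqref{E:det} are holomorphic in $\rho$. None of the determinants vanishes on a non-empty open set, for it would then vanish on a whole family $\rho_z$. Thus $\mathring\DX\setminus\Sigma$ is open and dense, $\zeta$ is holomorphic there, and \eqref{E:det} shows that $\zeta$ is meromorphic on $\mathring\DX$. This proves (b).

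\subsection{Comparison with the analytic torsion}

Let $\rho\in\DX\setminus\Sigma$. The field $Y$ is the negative gradient of a Morse function and satisfies \MS. So for every $g$ and $b$
\begin{equation}\label{E:BZ}
b^{\mathrm{an}}/b^Y=e^{-R(Y)} .
\end{equation}
This is \cite[Theorem~0.2]{BZ92} for Hermitian $b$, and \cite[Theorem~3.1]{SZ08} for bilinear $b$. As noted in \cite[section~2.2]{SZ08}, orientability of $M$ is not needed.

\begin{lemma}\label{L:R}
$R(Y)-R(X)=\sum_v(-1)^{\ind(v)}\int_{\{v\}\times[-1,1]}\varpi$.
\end{lemma}

\begin{proof}
This is a special case of \cite[Proposition~20]{BH05}, and we verify it in our normalization. Both sides are linear in the closed form $\varpi$. For exact forms they agree by \eqref{E:MQ}. So we may assume that $\varpi$ vanishes near the arcs $\{v\}\times[-1,1]$.

The linear homotopy from $X$ to $Y$ is constant off $U$, and its zeros in $U$ lie on these arcs. Pull $\psi$ back to $U\times[0,1]$ by the negative of this homotopy, and multiply by $\varpi$. The resulting form is smooth. It is closed, because $\varpi\wedge\mathrm e(g)=0$ on $M$. Stokes' theorem gives $R(Y)=R(X)$.
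\end{proof}

Suppose $b$ is bilinear. On $\tilde M$ it is a matrix valued function, and $\varphi:=\log\det b$ is a primitive of $\varpi$. Consider the line
$$
\det\mathcal C_\rho=\det C^*_\rho(Y)\otimes(\det C^*_\rho(X))^{-1}
$$
with the form induced by $b$. Let $e$ be the generator given by the lifts of the zeros and the standard basis of $\C^r$. The contributions of the points of $\mathcal X$ cancel, so by Lemma~\ref{L:R}
$$
b(e,e)=\exp\sum_v(-1)^{\ind(v)}\bigl(\varphi(\tilde v^+)-\varphi(\tilde v^-)\bigr)=e^{R(Y)-R(X)} .
$$

The canonical element of the determinant line of the acyclic complex $\mathcal C_\rho$ is $\pm\zeta(\rho)e$. On the other hand, $\rho(u')$ induces $\Int^X_\rho\circ(\Int^Y_\rho)^{-1}$ in cohomology. So the canonical element is also $\pm\Int^Y_\rho(m)\otimes\Int^X_\rho(m)^{-1}$, for any non-zero $m\in\det H^*(M;E_\rho)$. Evaluating $b$ on it gives
$$
b^Y/b^X=\zeta(\rho)^2e^{R(Y)-R(X)} .
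$$
Together with \eqref{E:BZ} this gives $T(\rho,g,b)=\zeta(\rho)^2$. For Hermitian $b$ the same computation applies, with $|\zeta(\rho)|^2$ in place of $\zeta(\rho)^2$. This proves (c).

\section{Proof of Theorem~\ref{T:sharp}}\label{S:sharp}

It is known that the zeta function changes when an unstable manifold is moved across the stable manifold of the same zero \cite{H02,LM25}. We arrange for the two manifolds to be linked in an irregular sequence of levels, while keeping them a definite distance apart.

\subsection{A vector field with two zeros}

We start from the following planar data:
\begin{itemize}
\item a closed disc $\mathbb D$ and an orientation preserving embedding $f_1$ of $\mathbb D$ into its interior;
\item an interior point $p$, and an embedded arc $\alpha$ from $p$ to $\partial\mathbb D$ which misses $f_1(\mathbb D)$;
\item a smooth disc $F$ in the interior of $\mathbb D$, with $p\in F$, such that $\partial F$ meets $\alpha$ once, transversally, and misses the closure of the orbit $p_k:=f_1^k(p)$, $k\ge0$.
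\end{itemize}

\begin{proposition}\label{P:ex}
For such data there is a vector field satisfying \LL, \MS\ and \EG\ on a closed $4$--manifold with $\Gamma=\Z$, such that in rank one:
\begin{enumerate}
\item[(i)] $t\in\RX$ if and only if $\sum_k\bigl(1+\length f_1^k(\partial F)\bigr)|t|^k<\infty$;
\item[(ii)] $\{0<|t|<1\}\subseteq\mathring\DX$;
\item[(iii)] one of the series $I(\beta)(x)$ has the form $\Theta(t)=\sum_{p_k\in F}\pm t^k$, and $\zeta(t)$ is the product of $\Theta(t)^{\pm1}$ and a non-zero rational function.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $S^3=(\mathbb D\times S^1)\cup(\partial\mathbb D\times D^2)$. Let $f_2$ be a north--south diffeomorphism of $S^1$. Let $s_0$ be a point which it does not fix, and put $s_k:=f_2^k(s_0)$. By isotopy extension, $f_1\times f_2$ extends to a diffeomorphism $f$ of $S^3$. Put
$$
D_K:=F\times\{s_0\},\qquad K:=\partial D_K,\qquad \mu:=\{p\}\times S^1 .
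$$
The circle $\mu$ bounds a disc $D_\mu$, made of $\alpha\times S^1$ and a meridian disc of the second solid torus. This disc meets $K$ once, transversally.

The closure of $\bigcup_{k\ge1}f^k(\mu\cup D_K)$ lies in $f_1(\mathbb D)\times S^1$, so it misses $D_\mu$. It misses $K$ too, because the $p_k$ stay away from $\partial F$ and the $s_k$, $k\ge1$, stay away from $s_0$. Choose a regular neighborhood $U$ of $K\cup D_\mu$ disjoint from this closure. Then $U$ is a solid torus with core $K$, and $\mu$ is a meridian of $K$.

The exterior of $K\cup\mu$ in $U$ is $\Pi\times S^1$, where $\Pi$ is a disc with two holes whose outer boundary corresponds to $\partial U$. To recover $U$, one fills the torus around $K$ so that the factor $S^1$ bounds, and the torus around $\mu$ so that the component of $\partial\Pi$ bounds. Perform the integral surgeries on $K$ and $\mu$ which exchange these two slopes on each torus. Take a diffeomorphism of $\Pi$ which swaps the holes and is the identity near the outer boundary. It identifies the result of the surgeries with $U$, relative to $\partial U$. It takes the circle dual to $K$ to $\mu$, and the circle dual to $\mu$ to $K$.

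The trace of these surgeries is therefore a simply connected bordism $B$ from $S^3$ to $S^3$. It carries a Morse function and a descending gradient field with two Morse type zeros $x,y$, both of index $2$ and on the same level. Their stable manifolds meet the top of $B$ in $K$ and $\mu$, respectively. Their unstable manifolds meet the bottom in $\mu$ and $K$, respectively. Over $S^3\setminus U$ the bordism and the flow are products.

Glue the bottom of $B$ to the top by $f$. We obtain $M$, $X$ and $\vartheta$, with $\Gamma=\Z$. Let $t$ be the generator with $\theta(t)=-1$, so that $\Lambda=\C((t))$. The covering $\tilde M$ is a chain of copies $B_k$ of $B$, with $\tilde x,\tilde y\in B_0$. For $k\ge1$ we have, by the choice of $U$,
$$
W^-_{\tilde x}\cap B_k=f^k(\mu)\times[0,1],\qquad W^-_{\tilde y}\cap B_k=f^k(K)\times[0,1].
$$
In particular, no non-constant trajectory joins two zeros, so \MS\ holds.

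Since $f^k(\mu)=\{p_k\}\times S^1$ and $f^k(K)=f_1^k(\partial F)\times\{s_k\}$, we get (i). The lengths in (i) grow at most exponentially. So $\RX\ne\emptyset$, and \EG\ holds by \cite[Proposition~16]{BH05}.

The circle $f^k(K)$ bounds the disc $f^k(D_K)\subseteq\mathbb D\times\{s_k\}$, which misses $U$ and has bounded area. By Stokes' theorem on $f^k(D_K)\times[0,1]$, the integral of a fixed smooth form on $B$ over $f^k(K)\times[0,1]$ is bounded in $k$. The cylinders over $f^k(\mu)$ have bounded area. So every series $I(\beta)$ has bounded coefficients. As $\delta=0$, this proves (ii).

Cap off the stable discs of $\tilde x$ and $\tilde y$ in $B_0$ by $D_K$ and $D_\mu$, respectively. Let $\beta_x,\beta_y\in\Omega^2_c(\tilde M)$ be closed forms Poincar\'e dual to the two resulting spheres. Their integrals over the properly embedded unstable manifolds, and those of their translates, are intersection numbers. In $B_0$ each sphere meets only the unstable manifold of its own zero, and meets it once. For $k\ge1$, the only intersections in $B_k$ are those of $f^k(\mu)$ with $D_K$. There is one such point if $p_k\in F$, and none otherwise. Hence
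$$
\bigl(I^X\beta_x\ \ I^X\beta_y\bigr)=\begin{pmatrix}\Theta&0\\0&\pm1\end{pmatrix},\qquad\Theta=\sum_{p_k\in F}\pm t^k\neq0 .
$$

Regard $\Lambda^2$ as a complex concentrated in degree $2$. The cocycles $I^Y\beta_x$ and $I^Y\beta_y$ define a homomorphism of complexes $j:\Lambda^2\to C^*(Y;\Lambda)$. By \eqref{E:homotopy}, $uj$ is the invertible matrix above. Since $u$ is a quasi isomorphism, so is $j$. The torsion of mapping cones is multiplicative, so
$$
\tau(\Cone(u))\,\tau(\Cone(j))=\pm\Theta^{\pm1}.
$$
The second factor is a rational function, because $\Cone(j)$ is defined over $\C[t,t^{-1}]$. By \eqref{E:tau} and \eqref{E:det}, the first factor is the Taylor series of $\pm\zeta$. This proves (iii).
\end{proof}

\subsection{A lacunary orbit}

We use an orbit which spirals towards a saddle loop, in the manner of Bowen's well known example. Near the square $[0,1]^2\subseteq\R^2$ take the linear flow $(a,b)\mapsto(2^sa,4^{-s}b)$. Outside the square attach a flow box which passes around the corner $(1,1)$ and carries $(1,b)$ to $(b,1)$ in time one, for $0\le b\le\frac14$.

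Let $p:=(\frac12,1)$. Extend the vector field smoothly to $S^2=\R^2\cup\{\infty\}$, in such a way that the trajectory through $p$ comes directly from a source. Let $\mathbb D$ be the complement of a small repelling open disc around this source. Adjust the speed outside the square and the flow box so that this trajectory takes time $\frac12$ from $\partial\mathbb D$ to $p$. Let $\alpha$ be this segment of it, and let $f_1$ be the time one map. Then $\alpha$ misses $f_1(\mathbb D)$.

A trajectory which enters the square at $(2^{-2^i},1)$ leaves it after time $2^i$, at the point $(1,2^{-2^{i+1}})$. One unit of time later it enters again, at $(2^{-2^{i+1}},1)$. So $p_k$ lies on the segment $[0,\frac12]\times\{1\}$ if $k=2^i+i-1$ for some $i\ge0$, and in $[0,1]\times[0,\frac14]$ otherwise. Let $F$ be a thin disc neighborhood of this segment. Then Proposition~\ref{P:ex} applies, with
$$
\Theta(t)=\sum_{i\ge0}\pm t^{2^i+i-1}.
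$$
By Hadamard's gap theorem, every point of the unit circle is singular for $\Theta$. Hence neither $\Theta$ nor $\zeta$ continues meromorphically across any arc of this circle. Since $\Theta$ is one of the series \eqref{E:basic}, we also have $\DX\subseteq\{0<|t|<1\}$.

A flow on a closed surface has topological entropy zero \cite{Y77}. For a $C^\infty$ map of a closed manifold, the entropy bounds the exponential growth rate of the length of the iterates of a smooth curve \cite{Yo87}. So $\length f_1^k(\partial F)$ grows subexponentially, and $\{0<|t|<1\}\subseteq\RX$ by Proposition~\ref{P:ex}(i). Together with Proposition~\ref{P:ex}(ii) and $\RX\subseteq\DX$, this proves Theorem~\ref{T:sharp}.

\begin{remark}\label{R:horseshoe}
Let $f_1$ instead be Smale's horseshoe, with $p$ in the basin of its sink. Choose $F$ so that $\partial F$ crosses the square of the horseshoe in the expanding direction. Then $\length f_1^k(\partial F)$ is at least a constant times $2^k$. By Proposition~\ref{P:ex}, in rank one $\RX\subseteq\{|t|<\frac12\}$, whereas $\mathring\DX$ contains $\{0<|t|<1\}$.
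\end{remark}

\end{document}
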